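\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\Build}{\textsc{Build}}

\title{Planar Subgraph Isomorphism:\\ Subexponential in the Pattern, Linear in the Host}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Subgraph Isomorphism} one looks for copies of a \emph{pattern} $H$ on $k$ vertices in a \emph{host graph} $G$ on $n$ vertices. For planar hosts, Dorn [STACS 10] finds and counts the copies in time $2^{O(k)}n$. Nederlof [STOC 20] lowers the dependence on $k$ to $2^{O(k/\log k)}$, which is optimal under the Exponential Time Hypothesis, but loses linearity in $n$. For finding a copy, Bentert, Fomin and Golovach [2026] reach $2^{O(k/\log k)}n^{2.49}$.

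We make both factors optimal at once. Our deterministic algorithm decides, finds and counts in time $2^{O(k/\log k)}n$, and lists $\omega$ copies in additional time $O(\omega k)$. For connected patterns of bounded degree, and for matchings and independent sets, the time is $2^{O(\sqrt k\log k)}n$. After polynomial-time preprocessing the same bounds hold for hosts excluding any fixed minor. The main tool is a circuit of size $2^{O(\sqrt k\log k)}n$ that generates every set of $k$ host vertices exactly once, along separators containing only $O(\sqrt k)$ vertices of that set.
\end{abstract}

\section{Introduction}

The running time of a fixed-parameter algorithm is a function of the parameter times a polynomial in the input size. On planar graphs there are good methods for reducing each factor. Layering followed by dynamic programming makes the polynomial linear. Recursing on separators that contain little of the unknown solution makes the parameter function subexponential. The second method, however, tries many separators at each level of a recursion on the whole input, and this raises the degree of the polynomial. We show that for \textsc{Planar Subgraph Isomorphism} no such trade-off is necessary.

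The problem asks whether a planar host $G$ on $n$ vertices has a subgraph isomorphic to a pattern $H$ on $k$ vertices. Eppstein~\cite{Epp} solves it in time $k^{O(k)}n$. Dorn~\cite{Dorn} improves this to $2^{O(k)}n$ for deciding and counting, and to $2^{O(k)}n+O(\omega k)$ for listing $\omega$ copies. Bonsma~\cite{Bon} carries the single-exponential bound over to surfaces.

Later work gives up linearity in $n$. Bodlaender, Nederlof and van der Zanden~\cite{BNZ} obtain time $2^{O(n/\log n)}$ and show that time $2^{o(n/\log n)}$ would contradict the Exponential Time Hypothesis (ETH). Fomin et al.~\cite{FLMPPS} give randomized subexponential parameterized algorithms for connected patterns, with a sampling overhead of $2^{O(\sqrt k\log^2k)}n^{O(1)}$. Nederlof~\cite{Ned} counts arbitrary patterns deterministically in time $2^{O(k/\log k)}n^{O(1)}$, and connected patterns of bounded degree in time $2^{\sqrt k\log^{O(1)}k}n^{O(1)}$. Bentert, Fomin and Golovach~\cite{BFG} refine his method to find a copy of minimum weight in time $2^{O(k/\log k)}n^{2.49}$. For hosts excluding a fixed minor, Marx, Pilipczuk and Pilipczuk~\cite{MPP} sample a tree decomposition whose bags meet the solution in $O(\sqrt k\log^2k)$ vertices, with success probability $(2^{O(\sqrt k\log^2k)}n^{O(1)})^{-1}$. This gives randomized decision algorithms, and they leave counting for future work.

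\paragraph{Our results.}
We combine the best dependence on $k$ with linear dependence on $n$, for deciding, counting and listing.

We first organize the host into nested vertex sets, called \emph{cones}, such that the boundaries of two nested cones share only constantly many vertices. An unknown set $Z$ of $k$ vertices can then meet cone boundaries only $O(k)$ times in total, beyond a constant allowance for each cone. We search for a separator in a graph of size $k^{O(1)}$ in which whole cones are contracted. If the separator is too expensive for $Z$, we open the cones on it and try again. Each failure uses up $\sqrt k$ of the $O(k)$ budget, so we succeed after $O(\sqrt k)$ attempts. Each attempt has only $k^{O(1)}$ possible outcomes, and the search never looks at the rest of the host.

\begin{theorem}\label{thm:main}
Given a planar graph $G$ on $n$ vertices and any pattern $H$ on $k$ vertices, a deterministic algorithm decides whether $G$ contains a copy of $H$, finds one, and counts all copies in time $2^{O(k/\log k)}n$. It lists $\omega$ distinct copies in time $2^{O(k/\log k)}n+O(\omega k)$.

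If $H$ has maximum degree $O(\log k)$ and its components fall into $O(\sqrt k)$ isomorphism classes, the factor $2^{O(k/\log k)}$ improves to $2^{O(\sqrt k\log k)}$. All statements also hold for induced copies.
\end{theorem}

Since $k\le n$, the lower bound of~\cite{BNZ} rules out time $2^{o(k/\log k)}n^{O(1)}$ under ETH. Thus neither factor in the general bound can be improved. The method also answers Dorn's question~\cite{Dorn} whether his result extends to hosts with an excluded minor.

\begin{theorem}\label{thm:minor}
For every fixed $h$, Theorem~\ref{thm:main} holds for $K_h$-minor-free hosts, with an additive term $n^{O(1)}$ in each running time. The hidden constants depend only on $h$.
\end{theorem}

Several ingredients come from earlier work. Separators that are large but contain little of the solution are due to Nederlof~\cite{Ned}, as is the recording of intersection sizes to prevent overcounting (his ``monitors''). Merging isomorphic pieces of the pattern, and the resulting bound $2^{O(k/\log k)}$, are from~\cite{BNZ}. Our basic separator is that of Lipton and Tarjan~\cite{LT}. We obtain cones by iterating the bag-marking procedure that Kim et al.~\cite{Kim} use for protrusion decompositions; the quasi-tree-partitions of Liu and Wood~\cite{LW} are a related structure. Listing from circuits of disjoint unions and products is studied by Amarilli et al.~\cite{ABJM}. Our contribution is the local separator search, its analysis through cone boundaries, and the linear-time construction of the cones.

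\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:cones} introduces cone decompositions. In Section~\ref{sec:sets} we build the circuit, which depends on $k$ but not on $H$. In Section~\ref{sec:iso} we run a dynamic program for $H$ on it and prove Theorem~\ref{thm:main}. Appendix~\ref{app:cones} constructs the cone decomposition, and Appendix~\ref{app:minor} proves Theorem~\ref{thm:minor}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and copies.}
Graphs are finite and simple. A \emph{copy} of $H$ is a subgraph of $G$ isomorphic to $H$. We assume $2\le k\le n$. A vertex set is \emph{connected} if it induces a connected graph, and we treat components as vertex sets. By $N(A)$ we denote the set of vertices outside $A$ with a neighbor in $A$. We work on a word RAM. All our integers have $O(k\log n)$ bits, so an arithmetic operation costs $k^{O(1)}$.

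\paragraph{Sparse classes.}
Throughout, $\cG$ is the class of planar graphs; only in Appendix~\ref{app:minor} is it replaced by the class of $K_h$-minor-free graphs. We fix an integer $d\ge1$ with $|E(Q)|\le d|V(Q)|$ for all $Q\in\cG$, for instance $d=3$ for planar graphs. Graphs in $\cG$ are $2d$-degenerate, so adjacency can be tested in constant time after linear preprocessing.

\begin{lemma}\label{lem:density}
Let $G\in\cG$ and $S\subseteq V(G)$, and let $A_1,\dots,A_p$ be disjoint connected subsets of $V(G)\setminus S$. Then
\[\sum_i\max\{0,\,|N(A_i)\cap S|-d\}\le d|S|.\]
In particular, at most $d|S|$ of the sets have more than $d$ neighbors in $S$.
\end{lemma}
\begin{proof}
We may assume that every $A_i$ has more than $d$ neighbors in $S$. Contracting each $A_i$ to a vertex shows that $\sum_i|N(A_i)\cap S|\le d(p+|S|)$.
\end{proof}

\paragraph{Tree decompositions and layerings.}
A \emph{tree decomposition} $(T,\beta)$ assigns a \emph{bag} $\beta(x)$ of vertices to every node $x$ of a tree $T$. Every edge lies in a bag, and the nodes whose bags contain a given vertex form a nonempty subtree. We root $T$ and, by duplicating bags, give every node at most two children. A \emph{layering} is an integer-valued function $\lambda$ on the vertices with $|\lambda(u)-\lambda(v)|\le1$ for every edge $uv$. Its level sets are the \emph{layers}.

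\medskip
We use the following known results.

\begin{prop}[\cite{Epp,DMW}]\label{prop:layered}
For a planar graph one can compute in polynomial time a layering and a tree decomposition in which every bag has at most three vertices in each layer.
\end{prop}

\begin{prop}[\cite{Baker,Epp}]\label{prop:baker}
Given a planar graph $G$ and $q\ge2$, one can compute in time $q^{O(1)}n$ a partition of $V(G)$ into $q$ possibly empty classes and, for each class $V'$, a tree decomposition of $G-V'$ with $O(n)$ nodes and bags of size $O(q)$.
\end{prop}

\begin{prop}[\cite{Tutte,AFS}]\label{prop:small}
The class of planar graphs, and every proper minor-closed class, contains at most $2^{\gamma p}$ non-isomorphic graphs on at most $p$ vertices, for a constant $\gamma$ depending on the class.
\end{prop}

\begin{prop}[\cite{Babai}]\label{prop:iso}
Isomorphism of vertex-colored graphs on $p$ vertices can be tested in time $2^{(\log p)^{O(1)}}$.
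\end{prop}

\section{Computing cone decompositions in linear time}\label{sec:cones}

In a tree decomposition, the same large set of vertices may lie in a long sequence of nested separators. The following structure forbids this.

\begin{dfn}
A \emph{cone decomposition of order $b$} of $G$ is a rooted tree with a nonempty set $C_t\subseteq V(G)$, the \emph{cone} of $t$, at every node $t$. Put $S_t=N(C_t)$, and let $B_t$ consist of the vertices of $C_t$ that lie in no cone of a child of $t$. We require:
\begin{itemize}
\item[(C1)] The cone of the root is $V(G)$. The cones of the children of $t$ are subsets of $C_t$, pairwise disjoint and pairwise nonadjacent.
\item[(C2)] $|B_t|\le b$, $|S_t|\le b$, and $t$ has at most $b$ children.
\item[(C3)] Some component $A_t$ of $G[C_t]$ has $N(A_t)=S_t$.
\item[(C4)] $|S_c\cap S_t|\le d$ for every child $c$ of $t$.
\end{itemize}
\end{dfn}

We store only the tree and the sets $B_t$ and $S_t$. By (C1), the sets $B_t$ partition $V(G)$, disjoint cones are nonadjacent, and $S_c\subseteq B_t\cup S_t$ for every child $c$ of $t$. If $u$ lies in the subtree of $c$, then $S_u\cap S_t\subseteq S_c$. Therefore
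\begin{equation}\label{eq:renew}
|S_u\cap S_t|\le d\qquad\text{for every proper descendant $u$ of $t$.}
\end{equation}
The next lemma is proved in Appendix~\ref{app:cones}.

\begin{lemma}\label{lem:cones}
Let $G\in\cG$ be given with a tree decomposition that has $O(n)$ nodes and bags of size at most $w$, where $w\ge2$. In time $w^{O(1)}n$ we can compute a cone decomposition of $G$ of order $w^{O(1)}$ with $O(n)$ nodes.
\end{lemma}

For $Z\subseteq V(G)$, the \emph{excess} of a node $t$ is $e_Z(t)=\max\{0,\,|S_t\cap Z|-2d\}$. The total excess is bounded independently of the size of the tree.

\begin{lemma}\label{lem:excess}
For every $Z\subseteq V(G)$ we have $\sum_te_Z(t)\le d|Z|$.
\end{lemma}
\begin{proof}
The root has excess zero. For a child $c$ of $t$, condition (C4) gives
\[|S_c\cap Z|-2d\le|S_c\cap B_t\cap Z|-d.\]
Apply Lemma~\ref{lem:density} with $S=B_t\cap Z$ to the sets $A_c$ from (C3). It shows that the children of $t$ have total excess at most $d|B_t\cap Z|$. Now sum over $t$.
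\end{proof}

\section{Decomposing all small vertex sets}\label{sec:sets}

In this section we ignore the pattern and describe all $k$-subsets of $V(G)$ at once.

A \emph{circuit} for $G$ is an acyclic network of gates. Each gate $g$ has an \emph{interface} $Y_g\subseteq V(G)$ and \emph{generates} a family $\cF_g$ of subsets of $V(G)\setminus Y_g$. There are five kinds of gates.
\begin{itemize}
\item A \emph{leaf} has no input and generates $\{\emptyset\}$.
\item A \emph{union} has any number of inputs, all with interface $Y_g$ and with pairwise disjoint families. It generates the union of these families. Without inputs it generates the empty family.
\item A \emph{product} has two inputs $g_1,g_2$ with interface $Y_g$. Every $Z_1\in\cF_{g_1}$ must be disjoint from and nonadjacent to every $Z_2\in\cF_{g_2}$. The gate generates all sets $Z_1\cup Z_2$. Note that $Z_1\cup Z_2$ determines $Z_1$ and $Z_2$.
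\item A \emph{forget gate} has one input $g'$, with interface $Y_g\cup D$ for a set $D$ disjoint from $Y_g$. It generates $\{Z\cup D: Z\in\cF_{g'}\}$.
\item An \emph{extend gate} has one input $g'$ with $Y_{g'}\subseteq Y_g$. No member of $\cF_{g'}$ may contain or be adjacent to a vertex of $Y_g\setminus Y_{g'}$. The gate generates $\cF_{g'}$.
\end{itemize}
The \emph{width} of the circuit is the largest size of an interface. Our goal is the following.

\begin{theorem}\label{thm:circuit}
Given a planar graph $G$ and an integer $k$, we can construct in time $k^{O(\sqrt k)}n$ a circuit of width $O(\sqrt k)$ with an output gate that has empty interface and generates exactly the $k$-subsets of $V(G)$.
\end{theorem}

In the first two subsections we assume that $G$ comes with a cone decomposition of order $b=k^{O(1)}$ with $O(n)$ nodes.

\subsection{Separators for an unknown set}

A \emph{region} $R$ is a nonempty collection of disjoint \emph{parts}. Each part is either a vertex of $G$ or a cone, given by its node. We write $V(R)$ for the union of the parts. The graph $Q_R$ has the parts as its vertices, two being adjacent if an edge of $G$ joins them. In $Q_R$, a cone $C_t$ is adjacent precisely to the vertex parts in $S_t$. Hence $Q_R$ can be computed in time $(|R|+b)^{O(1)}$, and by (C3) it is a minor of $G$.

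To \emph{open} a cone $C_t$ of $R$ is to replace it by the vertices of $B_t$ and the cones of the children of $t$. This preserves $V(R)$ and adds at most $2b$ parts. A \emph{test set} of $R$ is a union of parts, stored as a list of parts. A \emph{test} is an equation $|Z\cap U|=a$ for a test set $U$ and an unknown set $Z$. Test sets remain test sets when cones are opened.

\begin{lemma}\label{lem:split}
There is a constant $\alpha$ with the following property. Given a region $R$ and $1\le m\le k$, we can compute in time $(|R|+k)^{O(\sqrt m)}$ a list of \emph{cases} $(R^*,X,\Psi)$. Here $R^*$ arises from $R$ by $O(m)$ openings, $X$ is a set of vertex parts of $R^*$, and $\Psi$ is a set of $O(\sqrt m)$ tests on $R^*$. Every $m$-subset $Z$ of $V(R)$ satisfies the tests of exactly one case, and for this case
\begin{itemize}
\item[(i)] $|Z\cap X|\le\alpha\sqrt m$, and
\item[(ii)] every component of $Q_{R^*}-X$ is a single cone or contains at most $m/2$ vertices of $Z$.
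\end{itemize}
\end{lemma}

To prepare the proof, we observe that the main choices in the Lipton--Tarjan separator are determined by constantly many equations. For vertex weights $\mu$ we write $\mu(U)=\sum_{v\in U}\mu(v)$.

\begin{lemma}\label{lem:core}
There is a constant $\kappa$ with the following property. Given $Q\in\cG$ and integers $m,L\ge1$, we can compute in time $(|V(Q)|+m+L)^{O(1)}$ a list of triples $(\Phi,K,\lambda)$. Here $\Phi$ is a set of at most $\kappa$ equations $\mu(U)=a$ with $U\subseteq V(Q)$, the set $K\subseteq V(Q)$ has size at most $\kappa L$, and $\lambda$ is a layering of $Q-K$.

Every nonnegative integer weighting $\mu$ of total weight $m$ satisfies the equations of exactly one triple. For this triple, every connected set of $Q-K$ that meets fewer than $L$ layers has weight at most $m/2$.
\end{lemma}
\begin{proof}
Take $\lambda$ and $(T,\beta)$ from Proposition~\ref{prop:layered}. Let $U_x$ be the set of vertices that occur only in bags of the subtree at $x$. The nodes with $\mu(U_x)>m/2$ form a path starting at the root. So there is a unique node $x$ with
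\[\mu(U_x)>m/2\quad\text{and}\quad\mu(U_y)\le m/2\ \text{ for each child $y$ of $x$}.\]
A connected set avoiding $\beta(x)$ lies in some $U_y$ or avoids $U_x$, and thus has weight at most $m/2$. There is also a unique $j$ with
\[\mu(\{v:\lambda(v)<j\})\le m/2<\mu(\{v:\lambda(v)\le j\}).\]

We list one triple for each node $x$, each layer $j$, and each assignment of values in $\{0,\dots,m\}$ to the at most five weights above that obeys the displayed inequalities. The equations $\Phi$ prescribe these values. We put $K=\{v\in\beta(x):|\lambda(v)-j|<L\}$, so that $|K|\le6L$, and restrict $\lambda$ to $Q-K$. Every $\mu$ matches exactly one triple.

Suppose a connected set meets fewer than $L$ layers and has weight more than $m/2$. It meets layer $j$, since otherwise it lies on one side of that layer. Hence all its vertices satisfy $|\lambda(v)-j|<L$. It also meets $\beta(x)$, and so it meets $K$.
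\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $L=\lceil\sqrt m\rceil$. For a set $J$ of parts, let $\partial J$ be the set of vertex parts that belong to $J$ or are adjacent to a cone in $J$. We first describe a search that knows $Z$ and records tests that $Z$ satisfies.
\begin{enumerate}
\item Weight each part of the current region $R$ by the number of vertices of $Z$ in it. Take the matching triple $(\Phi,K,\lambda)$ of Lemma~\ref{lem:core} for $Q_R$. Record $\Phi$ and the value of $|Z\cap\partial K|$.
\item If $|Z\cap\partial K|>(2d\kappa+1)L$, the attempt \emph{fails}. Open all cones in $K$ and return to~1.
\item Otherwise, for $0\le i<L$ let $J_i$ be the set of parts outside $K$ whose layer is congruent to $i$ modulo $L$. Record the $L$ values $|Z\cap(\partial J_i\setminus K)|$, and take the first $i$ of minimum value. Output the current region as $R^*$, the set $X=\partial K\cup\partial J_i$, and the recorded tests as $\Psi$.
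\end{enumerate}

\emph{Number of failures.} In every attempt,
\[|Z\cap\partial K|\le 2d|K|+\sum_{C_t\in K}e_Z(t).\]
So the cones opened after a failure have total excess more than $L$. No node is opened twice, and the total excess is at most $dm\le dL^2$ by Lemma~\ref{lem:excess}. Thus there are at most $dL$ failures. The search opens at most $d\kappa L^2=O(m)$ cones and records $O(L)$ tests.

\emph{The separator.} A vertex part outside $K$ belongs to $\partial J_i$ for at most three values of $i$, because $\lambda$ is a layering. The minimum in step~3 is therefore at most $3m/L\le3L$. Hence $|Z\cap X|\le(2d\kappa+4)L$, which gives (i) with $\alpha=4d\kappa+8$. Every cone in $K\cup J_i$ is isolated in $Q_{R^*}-X$. Every other component avoids $K\cup J_i$, and so meets fewer than $L$ layers. Lemma~\ref{lem:core} gives (ii).

\emph{The list.} The search depends on $Z$ only through the selected triples and the recorded values. We run it for all possible selections and all values in $\{0,\dots,m\}$, abandoning any branch with more than $dL$ failures. Each completed branch is one case. An attempt has $(|R|+k)^{O(1)}$ outcomes and step~3 has $(m+1)^L$, which gives the time bound.

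A set $Z$ satisfies the tests of the branch that it follows. Any other branch departs from this one at some first step. There it selects a different triple from the same list, or a different value for the same test set. In both cases it records a test that $Z$ violates.
\end{proof}

\subsection{Dynamic programming over cones}

Put $s_0=d+4\alpha\sqrt k$. For every node $t$, every $0\le m\le k$ and every $Y\subseteq S_t$ with $|Y|\le s_0$, we construct a gate $[t,m,Y]$. It has interface $Y$ and generates all $m$-subsets of $C_t$. These gates form the \emph{table} of $t$.

The \emph{profile} of a set $Z$ with respect to a list $\cU=(U_1,\dots,U_q)$ is the vector $(|Z\cap U_i|)_{i\le q}$. We use a recursive procedure $\Build(R,m,\cU,Y)$, where $\cU$ is a list of test sets of $R$ and $Y\cap V(R)=\emptyset$. For every $\va\in\{0,\dots,k\}^q$, it returns a gate with interface $Y$ that generates the $m$-subsets of $V(R)$ of profile $\va$. One call handles all profiles together.

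\paragraph{Step 0: Base cases.}
If $m=0$, return a leaf for the zero profile. If $m>0$ and $R$ is a single cone $C_u$, then every test set is $\emptyset$ or $C_u$, so all $m$-subsets have the same profile. For this profile, return an extend gate with interface $Y$ and input $[u,m,Y\cap S_u]$. In both cases, all other profiles receive a union without inputs.

\paragraph{Step 1: Splitting a region.}
Otherwise, apply Lemma~\ref{lem:split}. Do the following for each case $(R^*,X,\Psi)$ and each $D\subseteq X$ with $|D|\le\alpha\sqrt m$.

Let $\cU^*$ consist of $\cU$, the test sets of $\Psi$, and $V(R)$. Let $R_1,\dots,R_p$ be the components of $Q_{R^*}-X$, viewed as regions. Obtain $\cU_i^*$ by intersecting each entry of $\cU^*$ with $V(R_i)$. Call
\[\Build(R_i,m_i,\cU_i^*,Y\cup D)\]
for all $0\le m_i\le m$ if $R_i$ is a single cone, and for all $0\le m_i\le m/2$ otherwise. Let $g_i(\va)$ be the union over $m_i$ of the gates returned for profile $\va$.

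Next combine the components, using gates with interface $Y\cup D$. Let $f_0(\mathbf 0)$ be a leaf, let $f_0(\va)$ generate the empty family for $\va\ne\mathbf 0$, and put
\[f_i(\va)=\bigcup_{\va'+\va''=\va}f_{i-1}(\va')\times g_i(\va'')\qquad(1\le i\le p),\]
where $\times$ denotes a product gate and all vectors have entries in $\{0,\dots,k\}$.

Above each $f_p(\va)$ place a gate that forgets $D$. All sets generated by this gate have the same $\cU^*$-profile, namely $\va$ plus the profile of $D$. Keep the gate if this profile shows that the sets have size $m$ and satisfy $\Psi$.

Finally, for each $\cU$-profile, return the union of the kept gates with that profile, taken over all cases and all $D$.

\paragraph{Step 2: Filling the tables.}
Process the nodes from the leaves to the root. For a node $t$, let $R$ arise from the region $\{C_t\}$ by one opening. Define $[t,m,Y]$ as the gate returned by $\Build(R,m,\cU,Y)$ with the empty list $\cU$. The output gate is $[r,k,\emptyset]$, where $r$ is the root.

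\paragraph{Correctness.}
Consider the recursion started for $[t,m,Y_0]$. A call at depth $j\ge0$ that is not a base case has size parameter between $1$ and $k/2^j$. Along any branch, the sets $D$ therefore have total size at most
\[\sum_{j\ge0}\alpha\sqrt{k/2^j}\le4\alpha\sqrt k.\]
So every interface has size at most $2s_0$. Every cone $C_u$ that occurs belongs to a proper descendant $u$ of $t$. Since $Y_0\subseteq S_t$, inequality~\eqref{eq:renew} gives $|Y\cap S_u|\le d+4\alpha\sqrt k=s_0$ in Step~0. Thus the gate $[u,m,Y\cap S_u]$ has already been constructed. The extend gate above it is legal, because no vertex of $Y\setminus S_u$ lies in or is adjacent to $C_u$.

We now verify Step~1 by induction on the recursion. The products are legal, since the sets $V(R_i)$ are disjoint and pairwise nonadjacent. For fixed case and $D$, the kept gates generate exactly those $m$-subsets $Z$ of $V(R)$ that satisfy $\Psi$, have $Z\cap X=D$, and obey Lemma~\ref{lem:split}(ii). By that lemma, every $m$-subset arises for exactly one case and one $D$. Moreover, a set determines its intersections with the $V(R_i)$, and hence their sizes and profiles. So all unions are disjoint, and \Build{} meets its specification.

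\paragraph{Running time analysis.}
Along a branch of the recursion we open $\sum_jO(k/2^j)=O(k)$ cones. Hence all regions have $O(kb)=k^{O(1)}$ parts. Likewise, all lists of test sets have length $\sum_jO(\sqrt{k/2^j})=O(\sqrt k)$. A single call thus handles $k^{O(\sqrt k)}$ profiles and takes time $k^{O(\sqrt k)}$, not counting its recursive calls.

A call at depth $j$ makes $k^{O(\sqrt{k/2^j})}$ recursive calls. Multiplying over $0\le j\le\log_2k$ shows that one table entry causes $k^{O(\sqrt k)}$ calls. There are $O(n)$ tables with $k^{O(\sqrt k)}$ entries each. Together with Lemma~\ref{lem:cones}, this proves the following.

\begin{lemma}\label{lem:boundedtw}
The conclusion of Theorem~\ref{thm:circuit} holds for every $G\in\cG$ given with a tree decomposition that has $O(n)$ nodes and bags of size $k^{O(1)}$.
\end{lemma}

\subsection{The algorithm}

It remains to remove the assumption on treewidth without generating any set twice.

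\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Let $L=\lfloor\sqrt k\rfloor+1$. Apply Proposition~\ref{prop:baker} with $q=L^2>k$. Name the classes $V_{ij}$ for $1\le i,j\le L$, and put $V_i=\bigcup_jV_{ij}$. For a $k$-set $Z$, let $i$ be least with $|Z\cap V_i|<L$, and then let $j$ be least with $Z\cap V_{ij}=\emptyset$. Both exist by the pigeonhole principle. Call $(i,j)$ the \emph{address} of $Z$. Whether $Z$ has address $(i,j)$ depends only on its profile with respect to the $2L$ sets $V_1,\dots,V_L,V_{i1},\dots,V_{iL}$.

For each $(i,j)$ such that $G-V_{ij}$ has at least $k$ vertices, apply Lemma~\ref{lem:boundedtw} to this graph. The result is also a circuit for $G$. Split every gate into one copy for each profile in $\{0,\dots,k\}^{2L}$, generating the members with that profile. This is done as follows.
\begin{itemize}
\item A leaf is kept for the zero profile, and its other copies generate the empty family.
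\item Unions and extend gates are copied for each profile.
\item A forget gate shifts profiles by the profile of $D$.
\item A product becomes a disjoint union of products, one for each way to write the profile as a sum of two profiles.
\end{itemize}
The size grows by a factor $k^{O(\sqrt k)}$ and the width is unchanged.

Finally take the union, over all $(i,j)$, of those copies of the output gate whose profile gives address $(i,j)$. Every $k$-set is generated by exactly one of them.
\end{proof}

\section{Planar subgraph isomorphism}\label{sec:iso}

We may assume $H\in\cG$, since otherwise there is no copy. Let $s=O(\sqrt k)$ bound the width of the circuit of Theorem~\ref{thm:circuit}.

A \emph{piece} of $H$ is given by a tuple $\bar y$ of at most $s$ distinct vertices and a union $A$ of components of $H-\bar y$. It is the graph on $A\cup\bar y$ formed by the edges of $H$ with at least one end in $A$. The \emph{type} of a graph with a distinguished tuple is its isomorphism class, where isomorphisms must respect the tuple entry by entry. Let $\sigma$ be the number of types of pieces of $H$. The following bounds are essentially those of~\cite{BNZ,Ned}; we include a proof for our setting.

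\begin{lemma}\label{lem:types}
We have $\sigma=2^{O(k/\log k)}$. If $H$ has maximum degree $O(\log k)$ and its components fall into $O(\sqrt k)$ isomorphism classes, then $\sigma=k^{O(\sqrt k)}$. Representatives of all types of pieces can be computed in time $k^{O(\sqrt k)}\sigma^{O(1)}$.
\end{lemma}
\begin{proof}
Fix one of the $k^{O(\sqrt k)}$ tuples $\bar y$. Call two components of $H-\bar y$ \emph{equivalent} if, taken alone, they give pieces of the same type. The type of a piece depends only on how many components it takes from each equivalence class.

Under the assumptions of the second bound, $O(s\log k)$ components have a neighbor in $\bar y$. The others are components of $H$ and form $O(\sqrt k)$ classes. This gives $2^{O(s\log k)}(k+1)^{O(\sqrt k)}$ types.

For the first bound, we show that the components have only $O(\sqrt k)$ distinct neighborhoods. Start with the edgeless graph on $\bar y$ and go through the components. If a component has two neighbors that are not yet adjacent, use it to add one edge between them. The final graph is a minor of $H$, so at most $ds$ components are used. The neighborhood of every unused component is a clique of this graph. The graph is $2d$-degenerate and so has at most $4^ds+1$ cliques.

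Now put $p=\lfloor\log_2k/(4(\gamma+d))\rfloor$. There are $O(k/\log k)$ components with more than $p$ vertices. By Lemma~\ref{lem:density}, at most $ds$ components have more than $d$ neighbors. Together these allow $2^{O(k/\log k)}$ selections. The class of any other component is determined by its neighborhood, its graph, and the edges between the two. By Proposition~\ref{prop:small}, there are $O(\sqrt k)\cdot2^{\gamma p}\cdot2^{dp}=O(k^{3/4})$ such classes. They contribute a factor $(k+1)^{O(k^{3/4})}$, and the bound follows.

To compute representatives for $\bar y$, start with the list containing only $A=\emptyset$ and process the components one by one. For every set on the list, also add its union with the current component. Then discard repeated types using Proposition~\ref{prop:iso}. At the end, merge the lists of all tuples in the same way.
\end{proof}

\paragraph{The whole algorithm.}
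We build the circuit of Theorem~\ref{thm:circuit}, compute the types of pieces, and evaluate the following recurrences from the leaves upwards.

A \emph{partial solution} at a gate $g$ is a subgraph $J$ of $G$ with vertex set $Z\cup Y_g$, for some $Z\in\cF_g$, in which every edge has an end in $Z$. Its distinguished tuple is $Y_g$, sorted by a fixed order of $V(G)$. For each type $\theta$ of a piece, let $\cP(g,\theta)$ be the set of partial solutions of type $\theta$ at $g$. At the output gate, the set belonging to the type of $H$ with the empty tuple is exactly the set of copies of $H$.

By the conditions on the gates, every partial solution at $g$ arises in exactly one way as follows.
\begin{itemize}
\item At a leaf, it is the edgeless graph on $Y_g$.
\item At a union, it is a partial solution of one input.
\item At a product, it is the union of a partial solution of each input.
\item At an extend gate, it is a partial solution of the input, together with the new interface vertices as isolated vertices.
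\item At a forget gate, it is a partial solution of the input, together with a set $E'$ of edges of $G[Y_g\cup D]$ that each have an end in $D$. There are at most $2^{ds}$ choices for $E'$.
\end{itemize}
Conversely, all these graphs are partial solutions at $g$. For a given gate, the type of the result is determined by the types of its constituents and by $E'$. We find it by performing the operation on representatives and applying Proposition~\ref{prop:iso}.

We must check that restricting to types of pieces loses nothing. Suppose the result is isomorphic to the piece $(A,\bar y)$. At a product, $A$ is divided into two nonadjacent sets, and each is a union of components of $H-\bar y$. At an extend gate, the constituent arises by dropping vertices of $\bar y$ that have no neighbor in $A$. At a forget gate, it arises by moving vertices from $A$ into the tuple, whose length stays at most $s$. In all cases the constituents are again isomorphic to pieces.

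Thus each $\cP(g,\theta)$ is obtained by disjoint unions and products from such sets at the inputs of $g$. Over the whole circuit, these expressions have total size
\[N=k^{O(\sqrt k)}\sigma^{O(1)}n\]
and are constructed within the same bound. Replacing unions by sums and products by multiplications counts the copies of $H$. For induced copies, allow only the largest set $E'$ at each forget gate.

\paragraph{Listing.}
Identify a partial solution $J$ with the set $Z\cup E(J)$. A copy of $H$ then has $O(k)$ elements. The recurrences form an acyclic network of disjoint unions, products, and \emph{atoms} $\{\emptyset\}$ or $\{D\cup E'\}$. All sets represented by one node have the same size. Delete the nodes of count zero, and bypass unions with one input and products with a factor $\{\emptyset\}$. Make the remaining unions binary. The derivation of a copy now contains $O(k)$ atoms and products, and $O(kN)$ nodes altogether.

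We enumerate derivations by backtracking over a stack of pending nodes. An atom is moved to the current solution, a product is replaced by its two inputs, and at a union we branch on the two inputs. When the stack is empty, we print the solution. We store the stack and the solution as linked lists with shared tails, so that each step and each return to a branching point takes constant time. Every branch ends in a copy, and different branches give different copies.

Up to the $\omega$-th output, the search takes $O(\omega k)$ steps at atoms and products. It has entered both alternatives at $\omega-1$ branching points. All other branching points visited lie on the current branch, so there are $O(kN)$ of them. The total time is $O(kN+\omega k)$. With the bounds on $\sigma$ from Lemma~\ref{lem:types}, this proves Theorem~\ref{thm:main}.\qed

\begin{rem}
If vertices and edges have weights, evaluating the same network over $(\min,+)$ gives a copy of minimum weight with $2^{O(k/\log k)}n$ operations. For directed graphs, build the circuit for the underlying graph and use arcs in place of edges in this section. This changes only constants in the exponents. In particular, directed paths and cycles on $k$ vertices in a planar digraph can be counted in time $2^{O(\sqrt k\log k)}n$.
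\end{rem}

\section{Conclusion}

Assuming ETH, the bound $2^{O(k/\log k)}n$ settles the complexity of deciding and counting arbitrary patterns in planar graphs, up to the constant in the exponent. The circuit behind it does not depend on the pattern, so other dynamic programs on $k$-vertex subgraphs can be run on it as well.

Two questions remain. For hosts with an excluded minor, our only superlinear step is the initial partition into classes whose removal leaves treewidth $k^{O(1)}$. Can this partition and its tree decompositions be found in time $k^{O(1)}n$? Secondly, the factor $\log k$ in the size of the circuit enters both through the choice of interfaces and through the recorded tests. Can paths on $k$ vertices in a planar graph be counted in time $2^{O(\sqrt k)}n$?

\appendix

\section{Cone decompositions in linear time}\label{app:cones}

We prove Lemma~\ref{lem:cones}. Let $(T,\beta)$ be the given tree decomposition, and let $V_x$ be the union of the bags in the subtree at $x$. We first label the vertices and then read the cones off the labels.

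\begin{claim}\label{claim:labels}
In time $w^{O(1)}n$ we can label the vertices of $G$ by positive integers of size $O(n)$ such that the following holds, where $W_j$ is the set of vertices of label at most $j$. We have $|W_1|\le w$, and for $j\ge1$ every component $C$ of $G-W_j$ satisfies
\[|N(C)|\le2w,\qquad|C\cap W_{j+1}|=O(w^2),\qquad|N(C)\cap W_{j-1}|\le d.\]
\end{claim}
\begin{proof}
We mark nodes of $T$ in rounds until all are marked. Let $M_j$ be the set of nodes marked in the first $j$ rounds, and let $W_j$ be the union of their bags. Round~1 marks the root. We maintain that every component of $T-M_j$ has at most two marked neighbors, and that the third inequality holds. Both are true for $j=1$, since $W_0=\emptyset$.

Round $j+1$ treats each component $P$ of $T-M_j$ separately. It has a marked neighbor $x^\uparrow$ above it, and possibly one marked neighbor $x^\downarrow$ below it. Let $S$ be the union of their bags, so $|S|\le2w$. Let $U$ be the set of vertices outside $S$ that occur in bags of $P$. These vertices occur in no other bags. Every component of $G-W_j$ lies in one such set $U$ and has all its neighbors in the corresponding $S$. This proves the first inequality.

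Call a connected subset of $U$ \emph{bad} if it has more than $d$ neighbors in $S$. We will mark $O(w)$ nodes of $P$ whose bags meet every bad set. This gives the second inequality for $j$ and the third for $j+1$.

\emph{Fresh nodes.} We cannot afford to visit all of $P$. Call a node of $P$ \emph{fresh} if its bag meets $W_j\setminus W_{j-1}$, and \emph{stale} otherwise. By the third inequality, every bad set has a neighbor in $W_j\setminus W_{j-1}$. It therefore meets the bag of a fresh node.

A vertex of $W_j$ in a bag of $P$ belongs to $S$. Hence every fresh node is joined to $x^\uparrow$ or $x^\downarrow$ through fresh nodes. We can thus find the fresh nodes by searching from $x^\uparrow$ and $x^\downarrow$. Call the nodes of $P$ between $x^\uparrow$ and $x^\downarrow$ the \emph{spine}; it is empty if $x^\downarrow$ does not exist. The stale nodes of the spine, if any, form a subpath. We begin by marking its ends, which the search finds. This has two consequences.
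\begin{itemize}
\item[(a)] A stale node with a fresh child is marked. Indeed, the child must be joined to $x^\downarrow$ through fresh nodes, so its parent is the lowest stale node of the spine.
\item[(b)] An unmarked stale child of a fresh node is not on the spine. Its whole subtree therefore lies in $P$ and is stale.
\end{itemize}

\emph{Marking.} Let $W$ always denote the union of $W_j$ and the bags marked so far in $P$. Visit the fresh nodes bottom-up. Mark $x$ if some bad set contained in $V_x\setminus W$ meets $\beta(x)$, and call one such set the \emph{witness} of $x$.

The witnesses are disjoint. To see this, suppose that the witness of $x'$ meets the earlier witness of $x$. It is connected, avoids $\beta(x)$ and meets $V_x$, so it lies in $V_x\setminus\beta(x)$. As it meets $\beta(x')$, the node $x'$ is a proper descendant of $x$. This contradicts the order of the visits. By Lemma~\ref{lem:density}, we mark at most $2dw$ fresh nodes.

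Suppose a bad set $A$ avoids all marked bags. The nodes whose bags meet $A$ form an unmarked subtree of $P$ containing a fresh node. By (a), the top node $x$ of this subtree is fresh. Since $A\subseteq V_x$, we would have marked $x$, a contradiction.

Finally, mark the top node of $P$, and then all lowest common ancestors of pairs among the newly marked nodes and $x^\downarrow$. The number of new marks remains $O(w)$, and every unmarked component again has at most one marked neighbor below it.

\emph{Implementation.} A \emph{link} at $x$ is a pair $(u,v)$ with $u\in\beta(x)\setminus W$ and $v\in\beta(x)\cup S$ that is joined by a path whose inner vertices all lie in $V_x\setminus(\beta(x)\cup W)$. The links at $x$ determine which vertices of $\beta(x)\setminus W$ share a component of $G[V_x\setminus W]$, and which neighbors these components have in $S$. They thus decide whether $x$ is to be marked.

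The links at $x$ are computed in time $w^{O(1)}$ by a reachability computation from the links at its children. Indeed, cut a path as above at all vertices in the bags of $x$ and of its children. Each segment is then a single edge or gives a link at a child. Marking a node that is not a proper descendant of $x$ affects the links at $x$ only by removing those whose first vertex enters $W$.

The links at the children of a fresh node are available when needed. A fresh child has been visited, and a marked child has no links. For an unmarked stale child $y$, the set $V_y\setminus\beta(y)$ avoids $W$ by (b). Apart from single edges, its links therefore come from pairs of $\beta(y)$ joined through $V_y\setminus\beta(y)$. These pairs do not depend on the round. We precompute them for all $y$ in one bottom-up pass, in time $w^{O(1)}n$.

We store $P$ by its top node and $x^\downarrow$. Ancestor tests and lowest common ancestors take constant time after linear preprocessing~\cite{HT}, so the new components are found in time $w^{O(1)}$. Treating $P$ thus costs $w^{O(1)}$, plus $w^{O(1)}$ for each fresh node. Every treated component receives a mark, so there are $O(n)$ of them over all rounds. A node is fresh in at most $w$ rounds, one for each vertex of its bag. The total time is $w^{O(1)}n$.
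\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cones}]
Take as cones all sets that are a component of $G-W_j$ for some $j\ge0$. Let $C$ be a cone and let $j$ be its smallest label. Then $C$ is a component of $G-W_{j-1}$, and $B=C\cap W_j$ is nonempty and has size $O(w^2)$. The children of $C$ are the components $C'$ of $G[C\setminus B]$. They are components of $G-W_j$, and
\[|N(C')\cap N(C)|\le|N(C')\cap W_{j-1}|\le d.\]
This defines a forest with at most $n$ nodes, whose roots are the components of $G$.

We compute the forest by processing the labels in decreasing order. Whenever a cone is found, we store its neighborhood and, if this is nonempty, file the cone under the largest label in it. When label $j$ is reached, the cones filed under $j$ are exactly the components of $G-W_j$ with a neighbor of label $j$. We run a graph search on these cones and the vertices of label $j$. It yields all cones of smallest label $j$, with their children and their neighborhoods. Each vertex and each cone takes part in at most one search, so this takes time $O(wn)$.

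Add a common root with cone $V(G)$. All conditions now hold, except possibly the bound on the number of children. By Lemma~\ref{lem:density}, a node $t$ has at most $d(|B_t|+|S_t|)$ children whose cones have more than $d$ neighbors. Group the other children by their neighborhoods, using one radix sort for the whole tree. There are at most $(|B_t|+|S_t|+1)^d$ groups at $t$. Replace each group by a binary tree whose leaves are its members. Each new inner node receives the union of the cones below it.

All cones in such a binary tree have the same neighborhood, of size at most $d$. So (C3) and (C4) are preserved. The tree has $O(n)$ nodes, and its order is $w^{O(1)}$.
\end{proof}

\section{Hosts with an excluded minor}\label{app:minor}

Let $\cG$ now be the class of $K_h$-minor-free graphs. A constant $d$ as in Section~\ref{sec:prelim} exists~\cite{Mader}, and $H\in\cG$ can be tested in polynomial time~\cite{RS13}. Planarity was used in only two further places: in Proposition~\ref{prop:baker}, and in the proof of Lemma~\ref{lem:core}. We use the following known substitutes.

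\begin{prop}[\cite{DHK,FHL}]\label{prop:dhk}
Given $G\in\cG$ and $q\ge2$, one can compute in time $(n+q)^{O(1)}$ a partition of $V(G)$ into $q$ classes such that deleting any class leaves treewidth $O(q)$. Within the same time one can compute tree decompositions of these $q$ graphs with $O(n)$ nodes and bags of size $q^{O(1)}$.
\end{prop}

For a node $x$ of a tree decomposition of $Q$, let $Q_x$ arise from $Q[\beta(x)]$ by turning the neighborhood of each component of $Q-\beta(x)$ into a clique. This graph depends only on the bag, so it is not affected by duplicating bags.

\begin{prop}[\cite{RS16,DHK,GKR,DMW}]\label{prop:structure}
There is a constant $a=a(h)$ such that for $Q\in\cG$ one can compute the following in polynomial time: a tree decomposition $(T,\beta)$ of $Q$; for each node $x$, a set $A_x\subseteq\beta(x)$ of size at most $a$; and a layering and a tree decomposition of $Q_x-A_x$ in which every bag has at most $a$ vertices in each layer.
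\end{prop}

This is the structure theorem of Robertson and Seymour~\cite{RS16} in its algorithmic form~\cite{DHK,GKR}, with $A_x$ the apex set. It is combined with the breadth-first construction of layered tree decompositions for almost-embeddable graphs without apices~\cite{DMW}.

\begin{proof}[Proof of Lemma~\ref{lem:core} for $K_h$-minor-free graphs]
Apply Proposition~\ref{prop:structure}. As in the planar proof, at most three equations single out a node $x$ of $T$ such that every component $C$ of $Q-\beta(x)$ has weight at most $m/2$.

Take the layering and the tree decomposition of $Q_x-A_x$. For each such $C$, the set $N(C)\setminus A_x$ is a clique of $Q_x-A_x$. It thus lies in one bag and in two consecutive layers. Attach to that bag a new leaf with bag $C\cup(N(C)\setminus A_x)$. Put all of $C$ into the layer of one vertex of $N(C)\setminus A_x$, or into any layer if there is no such vertex. Make the tree binary by duplicating old bags. We obtain a layering $\lambda$ and a tree decomposition $(T',\beta')$ of $Q-A_x$.

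One further equation prescribes the weight of $Q-A_x$. If this is at most $m/2$, take $K=A_x$. Otherwise, at most five more equations single out a node $x'$ of $T'$ and a layer $j$ exactly as in the planar proof, with the same threshold $m/2$. The node $x'$ is not a new leaf, since the vertices that occur only in such a leaf form a set $C$ of weight at most $m/2$. We may therefore omit the new leaves from the list. Put
\[K=A_x\cup\{v\in\beta'(x'):|\lambda(v)-j|<L\}.\]
Then $|K|\le2aL$, and the last paragraph of the planar proof applies to $Q-A_x$. Each triple has at most nine equations, the list has polynomial length, and every weighting matches exactly one triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
With Lemma~\ref{lem:core} established for $\cG$, the proofs of Lemmas~\ref{lem:split} and~\ref{lem:boundedtw} apply unchanged. In the proof of Theorem~\ref{thm:circuit}, use Proposition~\ref{prop:dhk} in place of Proposition~\ref{prop:baker}. It is called once, with $q=O(k)$, and adds $n^{O(1)}$ to the running time. Section~\ref{sec:iso} applies unchanged.
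\end{proof}

\end{document}
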